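# Jordan normal form of quantum matrices and completely prime ideals of $U_q(\mathfrak{gl}(N))$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ not be a root of unity. A solution of the reflection equation over a skew field is shown to have invariant factors, and these determine its covariant relations. As a result, the invariant completely prime ideals of the reflection equation algebra are in bijection with the irreducible closed sets of $N\times N$ matrices stable under conjugation. The completely prime primitive ideals of $U_q(\mathfrak{gl}(N))$ turn out to be exactly the annihilators of the modules attached to partial flag manifolds. This is a quantum version of Mœglin's theorem. The formal diagonalization of Šťovíček and Twarock is realized in a skew field with involution.

## 1. INTRODUCTION

The reflection equation algebra $\mathcal A$ is the covariant quantization of the functions on $N\times N$ matrices [1]. Its quotients that play the role of conjugacy classes are known for several families. The annihilators of Verma modules were determined by Joseph and Letzter [2]. Donin and Mudrov quantized the semisimple classes [3] and some classes with Jordan blocks of size at most two [4]. Domokos treated the classes of maximal dimension whose nonzero eigenvalues are simple [5]. The whole prime spectrum is known for $N=2$ [6], and $\ast$-representations are studied in Ref. [7].

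Our starting point is the paper [8] of Šťovíček and Twarock. They diagonalize the generating matrix $M$ formally, in an algebra whose existence is assumed, and are led to a family of modules on the quantum flag manifold. One may ask whether the diagonalization really exists, what replaces it in degenerate cases, and which quotients of $\mathcal A$ are reached in this way.

The classical case suggests the answer. A module induced from a character of a parabolic subalgebra has a completely prime annihilator, i.e., the quotient by it is a domain [9]. Mœglin proved that for $\mathfrak{gl}(N)$ all completely prime primitive ideals arise so [10], and Brundan gave a second proof [11]. We know of no quantum version for general $N$.

Our main result, Proposition 5.1, classifies **all invariant completely prime ideals of $\mathcal A$, for every $q$ that is not a root of unity**. They correspond bijectively to the irreducible closed conjugation-invariant sets of matrices, singular matrices included. A single conjugacy class corresponds to the unique ideal modulo which $M$ has that Jordan form. The quantum Mœglin theorem (Proposition 5.2) follows, and the modules of Ref. [8] account precisely for the regular invertible classes. For transcendental $q$, the quotient attached to any class has the same multiplicities as the functions on its closure (Proposition 6.1). For algebraic $q$ we obtain only an inequality for these multiplicities.

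The proof uses the known action of the affine Hecke algebra on tensor space [12], and removes cyclic subspaces of $M$ one at a time. This step is an analog of restriction to the mirabolic subalgebra. The Hecke modules that appear are analogs of the tensor spaces of Brundan and Kleshchev [13]. The use of difference operators goes back to Refs. [9, 14], and the treatment of the eigenvalue zero imitates Kraft and Procesi [15].

Section 2 fixes the notation. Invariant factors are introduced in Section 3, solutions with a prescribed Jordan form are built in Section 4, and the classification is given in Section 5. Section 6 deals with multiplicities and the diagonalization.

## 2. PRELIMINARIES, NOTATION

The ground field $k$ is algebraically closed of characteristic zero, $q\in k^\times$ is not a root of unity, and $\gamma:=q-q^{-1}$. Let $V=k^N$, let $R$ be the standard R-matrix as in Ref. [8], let $P$ be the flip, and set $T:=PR^{-1}$. Thus $T^{-1}=T+\gamma$ and
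$$T(e_s\otimes e_t)=\begin{cases}e_t\otimes e_s,& s>t,\\ q^{-1}e_s\otimes e_s,& s=t,\\ e_t\otimes e_s-\gamma\, e_s\otimes e_t,& s<t.\end{cases}\tag{2.1}$$
The algebra $\mathcal A$ is generated by the entries of $M$, subject to
$$M_1TM_1T=TM_1TM_1 .\tag{2.2}$$
This is the reflection equation (2.10) of Ref. [8]. A matrix obeying (2.2) over a $k$-algebra is called a *solution*. Columns over a skew field are regarded as forming a right vector space.

The algebra $\mathcal A$ has polynomial growth [1]. Hence every quotient that is a domain has a skew field of fractions. The Cayley–Hamilton theorem [16] says that $M$ is annihilated by a monic polynomial with central coefficients.

Let $U$ be the vector corepresentation of quantum $GL(N)$, so that $T$ commutes with $U_2U_1$. The coaction $\delta(M)=U^{-1}MU$ makes $\mathcal A$ a comodule algebra. An ideal is *invariant* if it is a subcomodule. Comodules are semisimple, and the intertwiners of $V^{\otimes n}$ are generated by the operators $T_i$ acting in the factors $i,i+1$ [17].

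For a skew field $D$, adjoining commuting copies of the entries of $U$ gives an iterated Ore extension of $D$. We denote its skew field of fractions by $D(U)$. If $M$ is a solution over $D$, the kernel of $\mathcal A\to D(U)$, $M\mapsto U^{-1}MU$, is an invariant completely prime ideal. We call it the *core* of the solution.

The Hecke algebra $H_n$ is generated by $T_1,\dots,T_{n-1}$, with the braid relations and $T_i^{-1}=T_i+\gamma$, and by commuting elements $X_1,\dots,X_n$, which are not inverted. For a polynomial $f$ in the $X_j$,
$$T_if-(s_if)T_i=\gamma X_{i+1}\frac{f-s_if}{X_i-X_{i+1}},\tag{2.3}$$
where $s_i$ exchanges $X_i$ and $X_{i+1}$. In particular $X_{i+1}=T_iX_iT_i$. A solution over $D$ turns
$$Y_n(M):=V^{\otimes n}\otimes D$$
into an $H_n$-module, with $X_1$ acting as $M_1$. The matrix of $h\in H_n$ is written $h(M)$. Replacing $M$ by $U^{-1}MU$ conjugates every $h(M)$ by $U_n\cdots U_1$.

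**Lemma 2.1.** *An invariant ideal $I$ is spanned by the entries of those matrices $h(M)$, $h\in H_n$, $n\ge0$, which vanish modulo $I$.*

*Proof.* Write $U_E$ for the matrix of a comodule $E$, with $U_{E\otimes E'}=U_{E'}U_E$. Call a matrix $b:E\to E'$ over $\mathcal A$ covariant if $\delta(b)=U_{E'}^{-1}bU_E$. Covariant rows $f:E\to k$ are the same as comodule maps $E\to\mathcal A$.

Let $\mathcal C$ be the smallest class containing $M$ and the constant intertwiners, and closed under sums, products and $b\mapsto b\otimes1_{E}$. All its members are covariant. Composing $M\otimes 1$ with the invariant pairing gives a row in $\mathcal C$ whose entries span the generators of $\mathcal A$. For rows $f,f'\in\mathcal C$, the row $f'(f\otimes1)$ consists of all products of their entries. By semisimplicity, every covariant row therefore lies in $\mathcal C$.

Let $f\ne0$ be a covariant row with $E$ simple. It is a sum of products of constant intertwiners and factors $M\otimes1_{E'}$. We may assume that each $E'$ is simple and that $V\otimes E'$ has degree zero. For all large $m$, each $E'\otimes\det^m$ is a summand of $V^{\otimes(Nm-1)}$, while $\det^m$ and $E\otimes\det^m$ are summands of $V^{\otimes Nm}$. After tensoring with $\det^m$, the constant factors thus come from the finite Hecke algebra and the others from $X_1$. Hence
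$$\iota\,(f\otimes1_{\det^m})\,\pi=h(M)\quad\text{for some }h\in H_{Nm},\tag{2.4}$$
where $\iota$ embeds $\det^m$ and $\pi$ projects onto $E\otimes\det^m$. The entries of $f$ and of $h(M)$ have the same span. Finally, $I$ is the sum of its simple subcomodules. ∎

For a field $K\supset k$ and a monic $p\in K[t]$ of degree $d$, set $H_n^p:=(H_n\otimes K)/(p(X_1))$. By Ariki and Koike [18], the elements $X_1^{a_1}\cdots X_n^{a_n}T_w$ with $0\le a_i<d$, $w\in S_n$, form a basis, and so do the products in the opposite order. The next fact is well known for $p(0)\neq0$. We need $p(0)=0$ too, and adapt the standard argument [19].

**Lemma 2.2.** *Induction and coinduction from $H':=H^p_{n-1}$ to $H:=H_n^p$ are isomorphic functors.*

*Proof.* Put $T=T_{n-1}$, $\Phi_0=H'T^{-1}H'$ (zero if $n=1$) and $\Phi_j=\Phi_0+\sum_{i<j}X_n^iH'$. From $X_nT^{-1}=(T^{-1}-\gamma)X_{n-1}$ we get $X_n\Phi_j\subset\Phi_{j+1}$. The basis theorem then gives $H=\Phi_d$.

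By induction, $H'$ has a right $H^p_{n-2}$-basis $b_1,\dots,b_{d(n-1)}$. The $dn$ elements $X_n^i$ $(i<d)$ and $b_jT^{-1}$ generate $H$ as a right $H'$-module, so they form a basis by dimension. Let $\rho_n:H\to H'$ be the coefficient of $X_n^{d-1}$. It is a bimodule map. By (2.3), $TX_{n-1}^aT^{-1}\in X_n^a+\Phi_a$, and the braid relation gives $TT_{n-2}^{-1}T^{-1}\in\Phi_0$. Consequently
$$\rho_n(TbT^{-1})=\rho_{n-1}(b),\qquad b\in H'.$$

Suppose $\rho_n(Hy)=0$. If $y\in X_n^ab+\Phi_a$ with $a<d$, then $b=\rho_n(X_n^{d-1-a}y)=0$. Hence $y=\sum_jb_jT^{-1}y_j$, and
$$0=\rho_n(Tby)=\sum_j\rho_{n-1}(bb_j)\,y_j\quad\text{for all } b\in H'.$$
By induction the $b_j$ have a dual basis with respect to $\rho_{n-1}$, so $y=0$. The anti-automorphism fixing the generators gives nondegeneracy on the other side. Thus $H'\subset H$ is a Frobenius extension, which implies the assertion. ∎

## 3. CYCLIC SUBSPACES AND INVARIANT FACTORS

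In this section $M$ is a solution over a skew field $D$. We fix a subfield $F\supset k$ of $D$ which commutes with the entries of $M$ and over which $M$ is algebraic. The Cayley–Hamilton coefficients generate such a field.

Put $e:=e_N$, let $W$ be the span of $e,Me,M^2e,\dots$, and let $d=\dim W$. There is a unique relation
$$\sum_{i=0}^dM^ie\,c_i=0,\qquad c_i\in D,\quad c_d=1.\tag{3.1}$$
Set $g(t):=\sum c_it^i$.

**Lemma 3.1.** *The $c_i$ commute with the entries of $M$ and generate a finite commutative extension $K$ of $F$. Moreover $Mg(M)=0$. If $f(M)e=0$ implies $f(M)=0$ for all $f\in F[t]$, then $g(M)=0$.*

*Proof.* We may assume that $D$ is generated by $F$ and the entries of $M$, so that $F$ is central. By (2.1), $X_2(e\otimes e_b)$ is a nonzero multiple of
$$\sum_aq^{\delta_{aN}}(e\otimes e_a)M_{ab}-\gamma\,Me_b\otimes e .$$
Apply $X_2$, which commutes with $X_1$, to the identity $\sum_iX_1^i(e\otimes e_b)c_i=0$, and use (3.1). The components $e_a$, $a<N$, of the second factor give $[M_{ab},c_i]=0$. Hence $[M,c_i]=e\,\theta_i$ for some rows $\theta_i$. The component $e_N$ gives
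$$q\sum_{i<d}M^ie\,\theta_i=\gamma\sum_{i\le d}M^{i+1}c_i .\tag{3.2}$$

(a) We claim that $\theta_iM^le=0$ for all $i,l$. If this holds for all smaller $l$, then each $c_i$ commutes with the entries of $M^le$. Multiply (3.2) by $M^le$ from the right. The right side vanishes by (3.1), and the claim follows for $l$.

Commuting (3.1) with $c_j$ now gives $[c_i,c_j]=0$, so $K$ is commutative. Let $p$ be the minimal polynomial of $M$ over $F$. Division with remainder shows that $g$ divides $p$ in $K[t]$. So $K$ is finite over $F$.

(b) Commute (3.2) with $c_j$, eliminate $M^de$ by (3.1), and compare the coefficients of $M^le$. For $l<d$ we get
$$q\,[\theta_l,c_j]=\gamma\Big(\sum_{i\ge l}\theta_jM^{i-l}c_i-c_l\theta_j\Big).\tag{3.3}$$
Multiplying (3.2) by $\theta_j$ from the left gives
$$\sum_i\theta_jM^{i+1}c_i=0.\tag{3.4}$$

(c) On the rows annihilating $W$, left multiplication by $K$, right multiplication by $K$ and right multiplication by $M$ commute with each other. These rows thus form a module over $(K\otimes_FK)[t]/(p)$.

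Suppose $\theta_j\neq0$. Choose an $F$-homomorphism from this algebra to $\bar F$ that vanishes on the annihilator of $\theta_j$. Let $x_i,y_i,\tau$ be its values on $c_i\otimes1$, $1\otimes c_i$, $t$. The algebra $K\otimes_FK$ is semisimple and $\theta_j$ is the commutator of a row with $c_j$. Therefore $x_j\ne y_j$. Equation (3.3) with $l=j$ reads
$$q(y_j-x_j)=\gamma\Big(\sum_{i\ge j}\tau^{i-j}y_i-x_j\Big).$$
If $\tau=0$, this forces $x_j=y_j$. Hence $\tau\ne0$, and (3.4) gives $\sum_i\tau^iy_i=0$.

Let $s$ be the least index with $c_s\neq0$. For $j=s$ we obtain $x_s=q^2y_s$. This is impossible, because $x_s$ and $y_s$ are nonzero conjugates over $F$ and $q$ is not a root of unity. So $\theta_s=0$. For any other $j$, (3.3) with $l=s$ now gives $x_s=0$, again a contradiction. Thus all $\theta_j$ vanish, and (3.2) becomes $Mg(M)=0$.

(d) If $g(M)\ne0$, then $tg$ is the minimal polynomial of $M$ over $K$. Then $g$ divides $f:=p/t\in F[t]$, so $f(M)e=0$ although $f(M)\neq0$. ∎

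For an $H^g_{n-j}$-module $C$, define
$$\operatorname{Ind}^g_jC:=H_n^g\otimes C ,$$
the tensor product being taken over the subalgebra generated by $H_{n-j}^g$ and $T_{n-j+1},\dots,T_{n-1}$. These $T_i$ act on $C$ as $q^{-1}$.

**Lemma 3.2.** *Assume $g(M)=0$. There is a solution $M'$ of size $N-d$ over $D$, with entries commuting with $K$, such that $g(M')=0$ and*
$$Y_n(M)\cong\bigoplus_{j=0}^n\operatorname{Ind}_j^g\,Y_{n-j}(M')\tag{3.5}$$
*as $(H_n^g,D)$-bimodules.*

*Proof.* We may assume that $K$ is central in $D$. Write $Y_n=Y_n(M)$. Let $G_n$ be the submodule generated by $Y_{n-1}\otimes e$, with $G_0=0$. By (2.1), a basis tensor generates all its rearrangements under the $T_i$. So $G_n$ contains $G_{n-1}\otimes V$ and $W\otimes V^{\otimes(n-1)}$.

(a) Call $j$ a pivot if $W$ contains a vector $e_j+\sum_{i<j}e_iw_i$. Let $V'$ be spanned by the $N-d$ basis vectors whose indices are not pivots. Consider a basis tensor containing a pivot. Move that index to the first place and use the corresponding vector of $W$. This shows that, modulo $G_n$, the tensor is a combination of tensors with a smaller sum of indices. Hence
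$$Y_n=G_n+V'^{\otimes n}\otimes D.\tag{3.6}$$

(b) The module $\operatorname{Ind}_j^gC$ is spanned by the vectors $T_wX_{n-j+1}^{a_1}\cdots X_n^{a_j}\otimes c$, where $a_i<d$ and $w$ runs over the shortest representatives of $S_n/(S_{n-j}\times S_j)$. This follows from the basis theorem, since (2.3) never raises the largest exponent of a monomial. So
$$\dim\operatorname{Ind}_j^gC\le\binom nj d^j\dim C.$$

(c) We show by induction that $G_n$ has a complementary submodule $C_n$ of dimension $(N-d)^n$, and that $G_n\cong\bigoplus_{j\ge1}\operatorname{Ind}_j^gC_{n-j}$, the isomorphism being given by $c\mapsto c\otimes e^{\otimes j}$.

By the induction hypothesis this map is onto $G_n$. By (b), its domain has dimension at most $N^n-(N-d)^n$. Comparing with (3.6), we see that the map is bijective and the sum (3.6) is direct.

It follows that $C_{n-1}\otimes V'$ is an $H^g_{n-1}$-stable complement of $G_n$. The finite Hecke algebras are semisimple, so $G_n$ is a direct summand of a module induced from $H^g_{n-1}$. By Lemma 2.2 that module is also coinduced. By adjunction, the $H^g_{n-1}$-linear retraction $Y_n\to G_n$ therefore yields an $H_n^g$-linear one. Its kernel is $C_n$.

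(d) Let $M'$ be the operator induced by $M$ on $Y_1/W=V'\otimes D$. On $C_n\cong Y_n/G_n=V'^{\otimes n}\otimes D$, the $T_i$ act by (2.1) and $X_1$ acts as $M'_1$. For $n=2$ this says that $M'$ is a solution. In general it says that $C_n\cong Y_n(M')$. ∎

A *type* is a sequence $\mathbf p=(p_1,\dots,p_r)$ of nonconstant monic polynomials over an extension field of $k$, with $p_{i+1}\mid p_i$ and $\sum\deg p_i=N$. Two types are identified if a $k$-isomorphism between the fields generated by their coefficients carries one to the other. Define modules recursively by
$$Y_n(p_1,\dots,p_r):=\bigoplus_j\operatorname{Ind}^{p_1}_jY_{n-j}(p_2,\dots,p_r).\tag{3.7}$$
For the empty sequence, $Y_0$ is one-dimensional and $Y_n=0$ for $n>0$.

We attach a type $\mathbf p(M)$ to the solution $M$ as follows. First replace $M$ by $U^{-1}MU$ over $D(U)$. The last column of $U$ has entries linearly independent over $D$, so the final hypothesis of Lemma 3.1 now holds. Put $p_1:=g$, pass to $M'$, replace $F$ by $K$, and repeat with a new copy of $U$. The polynomials so obtained do not depend on $F$, and they do not change when $D$ is enlarged.

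**Proposition 3.3.** *The coefficients of $\mathbf p=\mathbf p(M)$ lie in a finite commutative extension $K$ of $F$ inside a skew field $\tilde D\supset D$, and*
$$Y_n(M)\otimes_D\tilde D\cong Y_n(\mathbf p)\otimes_K\tilde D\tag{3.8}$$
*as $(H_n\otimes F,\tilde D)$-bimodules. An invariant completely prime ideal $I$ is determined by the type of $M$ modulo $I$.*

*Remark.* For $n=1$, (3.8) says that $M$ is conjugate over $\tilde D$ to the direct sum of the companion matrices of the $p_i$. If $M$ is algebraic over $k$, we can take $F=K=k$. In that case $M$ has a Jordan form over $D$, by the usual proof, and $\mathbf p$ consists of its invariant factors.

*Proof.* The isomorphism follows from Lemmas 3.1 and 3.2 by induction on $N$. The relation $p_1(M')=0$ gives $p_2\mid p_1$. By (3.8), the annihilator of $Y_n(M)$ in $H_n$ depends only on the type. By Lemma 2.1, these annihilators determine $I$. ∎

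## 4. A CONSTRUCTION OF SOLUTIONS

For nonzero eigenvalues we use $\mathcal U=U_q(\mathfrak{gl}(N))$ in the R-matrix presentation of Ref. [8], without the condition on the determinant. The generators are the entries of an upper triangular matrix $\Lambda=(\alpha_{jl})$ and of a lower triangular matrix $\Lambda^\ast$ with the same invertible diagonal. Here $\Lambda^\ast$ is merely a symbol. We need the following standard facts [17, 20].

1. The assignment $M\mapsto\Lambda^\ast\Lambda$ defines a homomorphism $\mathcal A\to\mathcal U$ which turns the coaction into the adjoint action. So the preimage $\mathcal P\cap\mathcal A$ of any ideal $\mathcal P$ is invariant.
2. The image contains the elements $\alpha_{11}^2\cdots\alpha_{jj}^2$. Inverting them gives the subalgebra $\mathcal U^0$ fixed by the group $\Gamma$ of automorphisms $\Lambda\mapsto\varepsilon\Lambda$, $\Lambda^\ast\mapsto\Lambda^\ast\varepsilon$, where $\varepsilon=\operatorname{diag}(\pm1)$.
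3. On $V\otimes\mathcal M$, with $\mathcal M$ a lowest weight module, $M$ is the inverse of the squared braiding and commutes with $\mathcal U$. Let $v\in\mathcal M$ be the lowest weight vector, with $\alpha_{jj}^2v=\mu_jv$. On a subquotient with lowest weight vector $e_j\otimes v$, $M$ acts as $\mu_jq^{2(N-j)}$.

Split the indices into consecutive blocks of sizes $n_1,\dots,n_r$ and choose $\lambda_i\in k^\times$. Let $\mathcal M$ be the lowest weight module induced from a character of the corresponding parabolic subalgebra, with $\alpha_{jj}^2v=\lambda_iv$ for $j$ in the $i$th block. Put
$$a_i:=\lambda_i\,q^{2(n_{i+1}+\dots+n_r)}.\tag{4.1}$$
For arbitrary $a_i\in k$, let $J(\mathbf a,\mathbf n)$ be the conjugacy class with invariant factors
$$p_l=\prod_{i:\,n_i\ge l}(t-a_i).\tag{4.2}$$
Equivalently, $\dim\ker(J-a)^s$ is the sum of the $s$ largest $n_i$ with $a_i=a$. Every class has this form, and the pairs $(a_i,n_i)$ are unique up to order.

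Let $\mathcal M_l$ be the sum of the weight spaces of height at most $l$ above $v$.

**Lemma 4.1.** *An element of $\mathcal U$ which does not annihilate $\mathcal M$ has rank $(1-o(1))\dim\mathcal M_l$ on $\mathcal M_l$ as $l\to\infty$. In particular, $\operatorname{Ann}\mathcal M$ is completely prime.*

*Proof.* Take a convex order in which the $\nu$ positive roots outside the Levi factor come first, and let $x_1,\dots,x_\nu$ be their Lusztig root vectors. The ordered monomials $x^{\mathbf u}$ form a basis of a subalgebra $S$, and $s\mapsto sv$ is a bijection $S\to\mathcal M$. The algebra $S$ is an iterated Ore extension with diagonal automorphisms and locally nilpotent $q$-skew derivations [21].

Call an operator on $S$ a difference operator if it is given by a finite sum
$$x^{\mathbf u}\mapsto\sum_{\mathbf w}c_{\mathbf w}(q^{\mathbf u})\,x^{\mathbf u+\mathbf w}.$$
Here the $c_{\mathbf w}$ are Laurent polynomials in $q^{u_1},\dots,q^{u_\nu}$ which vanish when $\mathbf u+\mathbf w$ has a negative entry. Right multiplications in $S$ are difference operators, by the $q$-Leibniz formula and induction on $\nu$.

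For a root vector $x$ and $y\in\mathcal U$ there is a finite expansion
$$y\,x^u=\sum_ix^{u-i}\,y_i(q^u),\qquad y_i\in\mathcal U[z^{\pm1}],\quad y_i(q^u)=0\ \text{ for }u<i.$$
For Chevalley generators $x,y$ this follows from the defining relations. It extends to sums and products in $y$, and then to all root vectors by Lusztig's automorphisms. Use it to move $y$ through $x^{\mathbf u}$, and write the resulting vectors $y_{\mathbf i}v$ as elements of $Sv$. We find that $y$ acts as a difference operator.

Let $\mathbf w$ be lexicographically maximal with $c_{\mathbf w}\ne0$. The monomials with $c_{\mathbf w}(q^{\mathbf u})\neq0$ have independent images. Since $q$ is not a root of unity, only $O(l^{\nu-1})$ monomials in $\mathcal M_l$ violate this condition, while $\dim\mathcal M_l\sim\mathrm{const}\cdot l^\nu$. This proves the estimate. An element of $\mathcal U$ raises heights by a bounded amount, so a product of two such operators is nonzero. ∎

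**Proposition 4.2.** *Modulo $\mathcal A\cap\operatorname{Ann}\mathcal M$, the matrix $M$ has Jordan form $J(\mathbf a,\mathbf n)$.*

*Proof.* The module $V\otimes\mathcal M$ has a filtration whose $i$th subquotient is induced from the $i$th block of $V$. By fact 3, $M$ acts on this subquotient as $a_i$. Hence $\prod(M-a_i)=0$. The part of the subquotient of height at most $l$ has dimension $(n_i+o(1))\dim\mathcal M_l$.

If a linear operator $x$ maps a finite-dimensional space $L$ into a subspace $L'$, then $\dim\ker x^s\ge\dim L/L'+\dim\ker x^{s-1}|_{L'}$. Apply this along the filtration, inside a generalized eigenspace. We find that the kernel of $(M-a)^s$ in height at most $l$ has dimension at least
$$(\kappa_{a,s}-o(1))\dim\mathcal M_l,\qquad\kappa_{a,s}:=\dim\ker\big(J(\mathbf a,\mathbf n)-a\big)^s.$$

Let $\rho$ be the rank of $(M-a)^s$ over the skew field of fractions. Multiplying on both sides by matrices over $\mathcal A$, we can turn $(M-a)^s$ into a $\rho\times\rho$ diagonal matrix with nonzero diagonal entries. By Lemma 4.1, its rank in height at most $l$ is then at least $(\rho-o(1))\dim\mathcal M_l$. Hence $N-\rho\ge\kappa_{a,s}$.

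For large $s$, both sides of this inequality add up to $N$ when summed over $a$. Thus $M$ has a Jordan form $J(\mathbf a',\mathbf n')$ with the same eigenvalues and multiplicities, and for each eigenvalue the partition formed by the $n'_i$ dominates that formed by the $n_i$.

Suppose the two classes differ. By downward induction on dominance, the proposition holds for a module $\mathcal M'$ with data $(\mathbf a',\mathbf n')$. By Proposition 3.3, $\mathcal M$ and $\mathcal M'$ then have the same annihilator in $\mathcal A$. However, the element $\prod\alpha_{jj}^2$ comes from $\mathcal A$ and acts on $\mathcal M$ as
$$\prod_i\lambda_i^{n_i}=q^{-N^2}\,q^{\sum n_i^2}\prod_ia_i^{n_i}.$$
Strict dominance gives $\sum n_i'^2>\sum n_i^2$, so it acts differently on $\mathcal M'$. This is a contradiction. ∎

**Proposition 4.3.** *Every conjugacy class in $\operatorname{Mat}_N(k)$ is the Jordan form of a solution over a skew field.*

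*Proof.* Invertible classes are covered by Proposition 4.2. Let $J$ be singular, let $m=\dim\ker J$, and let $J'$ be the operator induced on $V/\ker J$. Then $\dim\ker J'\le m$, and the class of $J$ is determined by $m$ and $J'$. By induction on $N$, and by passing to the core, we have a solution $M'$ with Jordan form $J'$ generating a comodule algebra $\mathcal B'$ which is a domain.

Write $V=V_0\oplus V'$, where $V_0$ is spanned by the first $m$ basis vectors. Let $T_0,T'$ be the restrictions of $T$ to $V_0\otimes V_0$ and $V'\otimes V'$. Let $\mathcal O$ be the algebra of quantum $m\times(N-m)$ matrices $B$, with the relations
$$T_0B_1B_2=B_1B_2\,PT'P\tag{4.3}$$
and the coaction $B\mapsto BU$. Form the braided tensor product of $\mathcal O$ and $\mathcal B'$ [1]. As a vector space it is $\mathcal O\otimes\mathcal B'$, and its cross relations are
$$M'_2B_1=B_1R_{21}^{-1}M_2'R_{21}=B_1T'M_1'T'^{-1}.\tag{4.4}$$
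Filter it by the height of the weights in $\mathcal O$. Since the braiding is triangular, the associated graded algebra is the tensor product twisted by a bicharacter. This is an iterated Ore extension of $\mathcal B'$. So the braided product is a domain of polynomial growth. Over its skew field of fractions, set
$$M:=\begin{pmatrix}0&B\\0&M'\end{pmatrix}.$$

By (2.1), $M_1TM_1$ vanishes on all blocks except $V'\otimes V'$. Its components in $V'\otimes V'$, $V_0\otimes V_0$, $V'\otimes V_0$, $V_0\otimes V'$ are, respectively,
$$M_1'T'M_1',\qquad B_1PB_1,\qquad M_1'PB_1,\qquad B_1T'M_1'.$$
In the first two blocks, (2.2) is the equation for $M'$ and (4.3). In the other two it reads
$$B_1T'M_1'=M_2'B_1T',\qquad M_2'B_1=B_1T'M_1'(T'+\gamma).$$
Both are equivalent to (4.4). So $M$ is a solution.

The entries of a row of $B$ are right linearly independent over the subalgebra generated by $\mathcal B'$ and the preceding rows. The part of $\ker M'$ killed by the preceding rows has a basis with coordinates in that subalgebra. Hence each new row lowers its dimension by one, until it is zero. Therefore $B$ is injective on $\ker M'$. So $\ker M$ is spanned by $V_0$, and $M$ has Jordan form $J$. ∎

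## 5. COMPLETELY PRIME IDEALS

Types are in bijection with the irreducible closed conjugation-invariant subsets of $\operatorname{Mat}_N(k)$. To such a subset one assigns the invariant factors of its generic point. Types with coefficients in $k$ correspond to the closures of single classes.

**Proposition 5.1.** *The map $I\mapsto\mathbf p(M\bmod I)$ is a bijection from the set of invariant completely prime ideals of $\mathcal A$ onto the set of types. In particular, for each conjugacy class $J\subset\operatorname{Mat}_N(k)$ there is exactly one such ideal $I_J$ modulo which $M$ has Jordan form $J$. These are all the invariant completely prime ideals modulo which $M$ is algebraic over $k$.*

*Proof.* Injectivity is contained in Proposition 3.3. Given a type $\mathbf p$, let $\Omega$ be an algebraic closure of its field of coefficients. Proposition 4.3, with $\Omega$ as the ground field, provides a solution $M$ over a skew field $D$ with invariant factors $\mathbf p$. Let $I\subset\mathcal A$ be its core. The skew field of fractions of $\mathcal A/I$ embeds in $D(U)$, where the generating matrix becomes $U^{-1}MU$. This matrix has invariant factors $\mathbf p$, and the type does not change under extension. So $I$ has type $\mathbf p$. The remaining assertions follow from the Remark after Proposition 3.3. ∎

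From now on $k=\mathbb C$.

**Proposition 5.2.** *The completely prime primitive ideals of $U_q(\mathfrak{gl}(N))$ are exactly the annihilators of the modules $\mathcal M$ induced from characters of parabolic subalgebras. Two such annihilators are conjugate under $\Gamma$ if and only if their pairs $(a_i,n_i)$ agree up to order. The $\Gamma$-orbits of these ideals are thus in bijection with the conjugacy classes of $GL(N,\mathbb C)$.*

*Remark.* For nonzero parameters $\lambda_j$, the module $\mathcal F_{ahol}$ of Ref. [8] has annihilator $I_J$, where $J$ is the regular class with eigenvalues $\lambda_jq^{2(N-j)}$.

Indeed, take $\mathcal M$ with all $n_i=1$. Ordered monomials span $\mathcal F_{ahol}$, so its weight multiplicities do not exceed those of $\mathcal M$. For generic parameters $\mathcal M$ is simple, and hence $\mathcal F_{ahol}\cong\mathcal M$. Then only constants are killed by all lowering operators. By the Leibniz rule of Ref. [8], these operators depend on the parameters only through nonzero factors, so the same is true for all parameters. Consequently $\mathcal F_{ahol}$ is the graded dual of $\mathcal M$ with respect to the anti-automorphism exchanging $\Lambda$ with the transpose of $\Lambda^\ast$. This anti-automorphism transposes $M$, and so it fixes $I_J$.

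*Proof.* By Lemma 4.1, $\operatorname{Ann}\mathcal M$ is completely prime. Since $\mathcal M$ has finite length, this ideal is the annihilator of a composition factor, and so it is primitive.

Conversely, let $\mathcal P$ be completely prime and primitive. Central elements are scalars modulo $\mathcal P$. Hence $M$ is algebraic over $\mathbb C$, and it is invertible. By Propositions 4.2 and 5.1, $\mathcal P\cap\mathcal A=\mathcal A\cap\operatorname{Ann}\mathcal M$ for some $\mathcal M$. By fact 2, the two ideals also have the same intersection with $\mathcal U^0$.

Each $\Gamma$-isotypic component of $\mathcal U$ is $\mathcal U^0$ times an invertible monomial in the $\alpha_{jj}$. So a $\Gamma$-stable ideal is generated by its intersection with $\mathcal U^0$. It follows that
$$\bigcap_{\varepsilon\in\Gamma}\varepsilon\mathcal P=\bigcap_{\varepsilon\in\Gamma}\varepsilon\operatorname{Ann}\mathcal M .$$
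These are finite intersections of primes, so $\mathcal P=\varepsilon\operatorname{Ann}\mathcal M$ for some $\varepsilon$. Twisting $\mathcal M$ by $\varepsilon$ changes only the signs with which the $\alpha_{jj}$ act on $v$.

The same argument shows that two completely prime primitive ideals are $\Gamma$-conjugate exactly when they meet $\mathcal A$ in the same ideal. Now apply Proposition 4.2. ∎

## 6. MULTIPLICITIES AND DIAGONALIZATION

Let $J=J(\mathbf a,\mathbf n)$ be any class, and put $L=GL(n_1)\times\dots\times GL(n_r)$. For a simple comodule $E$, let $m_E$ be the dimension of the $L$-invariants in the corresponding representation of $GL(N)$. By Refs. [15, 22], $m_E$ is the multiplicity of that representation in the functions on the closure of $J$.

**Proposition 6.1.** *The multiplicity of $E$ in $\mathcal A/I_J$ is at most $m_E$. It equals $m_E$ if $q$ is transcendental.*

*Proof.* Only $E$ of degree zero need be considered. Let $\epsilon_0,\epsilon_E$ be Young idempotents of the finite Hecke algebra which cut out $\det^m$ and $E\otimes\det^m$ from $V^{\otimes Nm}$. Let $\rho_m(q,\mathbf a)$ be the dimension of the image of $\epsilon_0H_{Nm}\epsilon_E$ in $\operatorname{End}Y_{Nm}(\mathbf p)$, with $\mathbf p$ given by (4.2). By (2.4) and (3.8), the multiplicity equals $\sup_m\rho_m(q,\mathbf a)$.

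Fix $\mathbf n$. Definition (3.7) makes sense over the ring obtained from $\mathbb Q[q^{\pm1},\mathbf a]$ by inverting the $q$-integers, with $q$ and $\mathbf a$ as variables. Part (b) of the proof of Lemma 3.2 gives $N^n$ generators of $Y_n(\mathbf p)$. They form a basis, because the fibres have dimension $N^n$ whenever $q$ is not a root of unity. Hence $\rho_m$ is lower semicontinuous.

For the upper bound we may therefore assume $a_i\neq0$ and $a_i/a_j\notin q^{\mathbb Z}$ for $i\neq j$. Then $I_J=\mathcal A\cap\operatorname{Ann}\mathcal M$, and the multiplicity is at most $\dim\operatorname{Hom}_{\mathcal U}(E\otimes\mathcal M,\mathcal M)$. The module $E\otimes\mathcal M$ is filtered by modules induced from the Levi constituents of $E$. Only the $m_E$ trivial constituents give the central character of $\mathcal M$, and each contributes at most one dimension.

Rescaling the $X_i$ shows that $\rho_m(q,s\mathbf a)=\rho_m(q,\mathbf a)$ for $s\ne0$. For transcendental $q$, semicontinuity thus gives
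$$\rho_m(q,\mathbf a)\ge\rho_m(q,0)\ge\rho_m(1,0).$$
At $q=1$, Lemmas 2.1, 2.2 and 3.2 hold with the same proofs for commutative $D$, and $g$ is the minimal polynomial of the generic conjugate. So $\sup_m\rho_m(1,0)$ is the classical multiplicity $m_E$. ∎

We finally return to the setting of Ref. [8]. Let $q>0$, $q\neq1$, and let $J$ have distinct real eigenvalues $\xi_1,\dots,\xi_N$. The involution $M^\ast=M$ is compatible with the coaction and preserves the Jordan form. By Proposition 5.1 it preserves $I_J$, and so it extends to the skew field of fractions $D$ of $\mathcal A/I_J$. Let $Q^{(m)}$ be the sum of the spectral idempotents of $M$ for $\xi_1,\dots,\xi_m$. Then
$$M=\sum_m\xi_m\big(Q^{(m)}-Q^{(m-1)}\big).$$
The next proposition shows that this is the diagonalization postulated in Ref. [8].

**Proposition 6.2.** *There are $m\times(N-m)$ matrices $Z=Z^{(m)}$ over $D$ such that*
$$Q^{(m)}=\begin{pmatrix}\mathbf I\\Z^\ast\end{pmatrix}(\mathbf I+ZZ^\ast)^{-1}\begin{pmatrix}\mathbf I&Z\end{pmatrix}.\tag{6.1}$$
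*The matrices $\mathfrak X^{(m)}=\begin{pmatrix}\mathbf I&0\\Z^\ast&0\end{pmatrix}$ obey the relations of the quantum flag manifold: for $m\le n$,*
$$\mathfrak X^{(m)}\mathfrak X^{(n)}=\mathfrak X^{(n)}\mathfrak X^{(m)}=\mathfrak X^{(m)},\qquad R_{21}\mathfrak X_1^{(m)}R_{12}\mathfrak X_2^{(n)}=\mathfrak X_2^{(n)}R_{21}\mathfrak X_1^{(m)}R_{12}.\tag{6.2}$$

*Proof.* Let $W^{(m)}$ be the image of $Q^{(m)}$. Its intersection with $V\otimes\mathcal A/I_J$ is a subcomodule for the coaction $y\mapsto U\delta(y)$. Suppose the first nonzero coordinate of one of its vectors has index $i>1$. Applying the Chevalley generator that sends $e_i$ to $e_{i-1}$ gives a vector whose first nonzero coordinate has index $i-1$. The indices that occur are therefore $1,\dots,m$. So $W^{(m)}$ is the image of a unique matrix $\mathfrak X^{(m)}$ of the stated form. Since $Q^{(m)}$ is a self-adjoint idempotent, (6.1) follows. The first relations in (6.2) hold because $W^{(m)}\subset W^{(n)}$.

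After conjugation by $P$, the last relation says that $\Theta:=T^{-1}\mathfrak X_1^{(m)}T^{-1}$ commutes with the idempotent $\mathfrak X_1^{(n)}$. The kernel of this idempotent is spanned by the $e_s\otimes e_t$ with $s>n$, and (2.1) shows that $\Theta$ preserves it. It remains to show that $\Theta$ preserves $W^{(n)}\otimes V$.

As $I_J$ is invariant, $f(M)e=0$ implies $f(M)=0$ for $f\in\mathbb C[t]$. So Lemma 3.2 applies with $d=N$, and the vectors $X_1^aX_2^b(e\otimes e)$ with $a,b<N$ form a basis of $Y_2(M)$. Put $f_m=\prod_{j>m}(t-\xi_j)$, and let $\Sigma$ be the span of
$$X_1^aX_2^b\,f_m(X_1)f_n(X_2)\,(e\otimes e),\qquad a<m,\quad b<n.$$
Then $\dim\Sigma=mn$ and $\Sigma\subset W^{(m)}\otimes V$. Also, $\Sigma$ lies in the image of the central element $f_n(X_1)f_n(X_2)$. Hence $T^{\pm1}\Sigma\subset W^{(n)}\otimes V$.

By (2.1), $\Theta$ kills $W^{(n)}\otimes e_t$ for $t>m$. Its rank on $W^{(n)}\otimes V$ is therefore at most $mn$. On the other hand, $\Theta T\sigma=T^{-1}\sigma$ for $\sigma\in\Sigma$. It follows that
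$$\Theta\big(W^{(n)}\otimes V\big)=T^{-1}\Sigma\subset W^{(n)}\otimes V.\qquad∎$$
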